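\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\K}{\mathsf{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The cut-off principle for $N$-branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-branching Markov process, $N$ particles move independently on the real line, each one branches at rate $1$, and every birth triggers the removal of the lowest particle. The hydrodynamic limit describes this system at fixed times. Brunet and Derrida proposed in 1997 that long times are governed by the same deterministic evolution, with the profile set to zero wherever it falls below about $1/N$. Our first result proves this principle for every stochastically monotone Feller motion: up to times polynomial in $N$, the system lies between the two deterministic fronts with cut-offs $N^{-1\pm\delta}$. The constants do not depend on the motion.

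We then consider L\'evy motions with an exponential moment on the right. We bound the finite-size correction to the speed from both sides, with no regularity assumption on the jumps, and give a necessary and sufficient condition for the classical order $(\log N)^{-2}$. We also identify a phase in which the front advances by single jumps across the whole population. For tempered stable motions of small intensity, the correction is then of order $\log\log N/\log N$, and we compute its first three terms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a Markov process on $\R$. The $N$-branching Markov process ($N$-BMP) is a system of particles which follow independent copies of $X$ and split in two at rate $1$. Whenever the population exceeds $N$, its lowest member is removed. B\'erard and Fr\'enais \cite{BF} showed that, at a fixed time and as $N\to+\infty$, the empirical distribution converges to the law of $X$ conditioned to stay above a moving boundary, provided that a suitable boundary exists.

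This limit cannot be expected to hold over long times. It contains masses much smaller than $1/N$, which correspond to no particle, and which may grow exponentially until they lead the front. The remedy proposed by Brunet and Derrida \cite{BD} is to delete these masses. For the usual examples it predicts a speed correction of order $(\log N)^{-2}$, which has been confirmed in several models (see Section~\ref{sec:related}). Our goal is to prove the cut-off principle itself, in the generality of \cite{BF}, and to determine what it implies when the motion has jumps.

\subsection{Statement of the main results}

Let $(p_t)_{t\ge0}$ be the transition kernel of $X$. We assume that:
\begin{enumerate}[label=(\roman*)]
\item $X$ is a Feller process;
\item $X$ is stochastically non-decreasing: $y\mapsto p_t(y,(x,+\infty))$ is non-decreasing for all $x,t$.
\end{enumerate}
A \emph{tail function} is a function $g(x)=\mu((x,+\infty))$, where $\mu$ is a finite measure on $\R$. The mean evolution without selection is
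$$S_tg(x)=e^t\int p_t(y,(x,+\infty))\,\mu(dy).$$
Selection keeps the top unit of mass, that is, replaces $g$ by $g\wedge1$. For $g\le1$, the \emph{hydrodynamic flow} over one unit of time is
$$\Phi g=\lim_{n=2^j\to+\infty}(U_{1/n})^ng,\qquad\text{where } U_hg=(S_hg)\wedge1 .$$
The limit exists by Lemma~\ref{lem:flow}. Given $\ee>0$ and an initial tail function $g_0\le 1$, the \emph{cut-off flow} and its right end are
$$g^\ee_0=\K_\ee g_0,\qquad g^\ee_{k+1}=\K_\ee\Phi g^\ee_k,\qquad r^\ee_k=\sup\{x:g_k^\ee(x)>0\},\qquad\text{where }\K_\ee g=g\1_{\{g>\ee\}} .$$

We start the $N$-BMP from $n_0$ i.i.d.\ particles with law $\mu_0$, where $1\le n_0\le N$, and we take $g_0(x)=\frac{n_0}N\mu_0((x,+\infty))$. Let $NG^N(x,t)$ be the number of particles in $(x,+\infty)$ at time $t$, and let $M^N_t$ be the highest position.

\begin{theo}\label{th:cutoff}
There is a universal constant $C_0$ such that, under (i) and (ii), the following holds for all integers $N\ge2$, $T\ge1$ and all $\eta\in(0,1)$.
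\begin{enumerate}[label=(\alph*)]
\item If $\ee\ge C_0(T/\eta)^6N^{-1}\log N$, then with probability at least $1-N^{-10}$, for all $x\in\R$ and all integers $0\le k\le T$,
$$G^N(x,k)\ge(1-\eta)g^\ee_k(x)\qquad\text{and}\qquad M^N_k\ge r^\ee_k .$$
\item For any $\ee>0$, the event $\mathcal A=\{M^N_k\le r^\ee_k\text{ for all integers }0\le k\le T\}$ satisfies $\P(\mathcal A^c)\le(T+1)N\ee$, and for all $x$ and $k\le T$,
$$\E\big(G^N(x,k)\1_{\mathcal A}\big)\le g^\ee_k(x).$$
\end{enumerate}
\end{theo}

In particular, fix $\delta\in(0,1)$ and let $\ee_\pm=N^{-1\pm\delta}$. Uniformly in $x$ and $k\le N^{\delta/7}$,
$$g_k^{\ee_+}(x)-o(1)\le\E\, G^N(x,k)\le g_k^{\ee_-}(x)+o(1),$$
and with probability tending to $1$ we have $r_k^{\ee_+}\le M^N_k\le r_k^{\ee_-}$ for all these $k$. If $T$ is a power of $\log N$, both cut-offs can be taken within a power of $\log N$ of $1/N$.

We now turn to the speed. Write $\psi(\theta)=\log\E e^{\theta X_1}$, for $X_0=0$, and assume that:
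\begin{enumerate}[label=(\roman*)]
\setcounter{enumi}{2}
\item $X$ is a L\'evy process with L\'evy measure $\Pi$, $X_1$ is square integrable and not bounded above, and $\psi(\theta)<+\infty$ for some $\theta>0$.
\end{enumerate}
This implies (i) and (ii). Starting with $N$ particles at the origin, so that $g_0=\1_{(-\infty,0)}$, the speeds of the particle system and of the cut-off flow exist by subadditivity:
$$v_N=\lim_{k\to+\infty}\frac{\E M^N_k}k,\qquad w(\ee)=\lim_{k\to+\infty}\frac{r_k^\ee}k .$$

\begin{theo}\label{th:speed}
Assume (iii). Let $A>0$ and $B=6A+14$. For all large $N$,
$$w\Big(\frac{(\log N)^B}N\Big)-(\log N)^{-A}\ \le\ v_N\ \le\ w\Big(\frac1{N(\log N)^B}\Big)+(\log N)^{-A}.$$
\end{theo}

To make this explicit, recall that the speed without selection is
$$v_\infty=\min_{\theta>0}\frac{1+\psi(\theta)}\theta .$$
The minimum is attained at a unique $\theta_*\in(0,+\infty)$, which may be the last point where $\psi$ is finite. Using left derivatives, set
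$$m=v_\infty-\psi'(\theta_*)\in[0,+\infty),\qquad\sigma^2=\psi''(\theta_*)\in(0,+\infty].$$
Let $X^L$ be the process $X$ with its jumps larger than $L$ deleted, and let $\psi_L$, $v(L)$, $\theta_L$, $\sigma_L^2$ be the analogues of $\psi$, $v_\infty$, $\theta_*$, $\sigma^2$ for $X^L$. The next result says that one should first delete the jumps larger than $(\log N)/\theta_*$, and then apply a correction of Brunet--Derrida type.

\begin{theo}\label{th:order}
Assume (iii). Let $\delta\in(0,1)$ and $L_\pm=(1\pm\delta)(\log N)/\theta_*$. There are $c,C>0$ such that, for all large $N$,
$$v(L_-)-C\frac{\sigma_{L_-}^2}{(\log N)^2}\ \le\ v_N\ \le\ v(L_+)-c\frac{\sigma_{L_+}^2}{(\log N)^2}.$$
\end{theo}

\begin{coro}\label{coro}
Assume (iii).
\begin{enumerate}[label=(\alph*)]
\item If $m=0$ and $\sigma<+\infty$, then $v_\infty-v_N$ is of order $(\log N)^{-2}$. In every other case, $(\log N)^2(v_\infty-v_N)\to+\infty$.
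\item If $m>0$, then $(\log N)(v_\infty-v_N)\to+\infty$, and for every $\delta\in(0,1)$,
$$v_\infty-v(L_+)\le v_\infty-v_N\le(1+o(1))\big(v_\infty-v(L_-)\big).$$
\item If $m>0$ and $\Pi$ has, near $+\infty$, a density equivalent to a multiple of $e^{-\theta_*y-y^\gamma}$ with $0<\gamma<1$, then $v_\infty-v_N\sim m\,\theta_*^{-\gamma}(\log N)^{\gamma-1}$.
\end{enumerate}
\end{coro}

For a polynomial prefactor, we obtain an expansion.

\begin{theo}\label{th:jump}
Assume (iii), that $m>0$, and that $\Pi$ has, near $+\infty$, a density equivalent to $c_0\,y^{-1-a}e^{-\theta_*y}$ with $a>1$. Then
$$v_N=v_\infty-\frac m{\log N}\Big((a-1)\log\log N+2\log\log\log N+\log\frac{(a-1)^2\,m\,\theta_*^{1-a}}{c_0}+o(1)\Big).$$
\end{theo}

\subsection{Discussion}

\subsubsection{Assumptions}

Assumptions (i) and (ii) are the two conditions on $X$ in Theorem 1 of \cite{BF}. We do not assume that a moving boundary exists. Theorem~\ref{th:cutoff} needs neither moments nor translation invariance. Since $C_0$ is universal, $X$ may also depend on $N$, or on a frozen random medium. The probability bound in (b) is optimal up to a constant. Indeed, if $X$ is a Poisson process of rate $\ee/e$ started from $0$ and $n_0=N$, then $r^\ee_k=0$ for all $k$, whereas $\P(M^N_T>0)=1-e^{-TN\ee/e}$.

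The case $m>0$ occurs for standard processes. Take the tempered stable process with no Gaussian part and with $\Pi(dy)=c_0y^{-1-a}e^{-\theta y}\1_{\{y>0\}}dy$, where $1<a<2$. One computes
$$\theta\psi'(\theta)-\psi(\theta)=c_0\Gamma(-a)\theta^a .$$
If this number exceeds $1$, then $\theta_*<\theta$ and the correction has the classical order. If it is less than $1$, then $\theta_*=\theta$, $m=(1-c_0\Gamma(-a)\theta^a)/\theta$, and Theorem~\ref{th:jump} applies. More generally, for the tails in Corollary~\ref{coro}(c) and Theorem~\ref{th:jump}, one has $m>0$ as soon as the motion is slow enough compared with the branching.

\subsubsection{Related works}\label{sec:related}

Hydrodynamic limits at fixed times were obtained in \cite{DR,DFPS,BF}, among others. The two approximation schemes of Lemma~\ref{lem:flow} are the deterministic barriers of \cite{DFPS}. For Brownian motion, fluctuations on the time scale $(\log N)^3$ are described in \cite{Maillard}, the stationary profile in \cite{BT}, and a time-inhomogeneous version in \cite{LM}.

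B\'erard and Gou\'er\'e \cite{BG} proved the discrete-time version of
$$v_\infty-v_N\sim\frac{\pi^2\theta_*\sigma^2}{2(\log N)^2}$$
when $\theta_*$ is interior to the domain of $\psi$; see \cite{Mercer} for the Brownian case. Mallein \cite{Mallein} treated centred tilted walks in a stable domain of attraction. Both results correspond to $m=0$, so the first assertion of Corollary~\ref{coro}(a) is essentially known. Polynomial tails, for which $v_\infty=+\infty$, are studied in \cite{BM}. Without selection, the regime $m>0$ was analysed by Barral, Hu and Madaule \cite{BHM}. We know of no earlier result on the finite-size correction in this regime, and of no proof of the cut-off principle for general motions.

Comparing a noisy front with deterministic fronts modified at their tip is an idea used for the stochastic Fisher--KPP equation in \cite{CD,MMQ}. The combination of a truncation and an Esscher transform in Theorem~\ref{th:order} is borrowed from the work of Aurzada and Dereich \cite{AD} on small deviations.

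Our two cut-offs differ by powers of $\log N$. In the classical regime, Theorem~\ref{th:speed} therefore does not identify the second correction predicted in \cite{BDMM}. In the setting of Theorem~\ref{th:jump}, this loss affects only much smaller terms than those displayed.

\subsection{Outline of the proof}

The two halves of Theorem~\ref{th:cutoff} use different features of the map $g\mapsto g\wedge1$. By concavity, selection can only push the mean profile below the hydrodynamic one, and a first moment bound shows that particles rarely pass the cut-off point. By subhomogeneity, a \emph{relative} error in the profile is not amplified by the flow, whereas an additive error may grow like $e^t$. Above the cut-off, the noise produces only small relative errors. These add up linearly in time, which is why polynomial times can be reached.

Under (iii), the speed of the cut-off flow is controlled by an exponentially tilted random walk confined to an interval of length about $(\log N)/\theta_*$. This walk has drift $-m$ relative to the front. When $m>0$, it can remain in the interval only by jumping from its bottom to its top, about once every $(\log N)/(m\theta_*)$ units of time. In Theorem~\ref{th:jump}, each of these jumps costs a power of $\log N$.

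\subsection{Organization of the paper}

Section~\ref{sec:flow} deals with the deterministic flow. Theorem~\ref{th:cutoff} is proved in Section~\ref{sec:particles}. Theorems~\ref{th:speed} and \ref{th:order} and Corollary~\ref{coro} are proved in Section~\ref{sec:speed}, and Theorem~\ref{th:jump} in Section~\ref{sec:jump}. The appendix contains three elementary estimates.

\section{Study of the cut-off flow}\label{sec:flow}

\subsection{Construction of the flow}

By (ii), $y\mapsto p_t(y,(x,+\infty))$ is a mixture of indicators of upper half-lines. Hence, for tail functions $g,g'$ and $b\ge0$,
\begin{equation}\label{eq:mono}
g\le g'+b\quad\Longrightarrow\quad S_tg\le S_tg'+e^tb .
\end{equation}
Along with $U_h$, we use $\Lambda_hg=S_h(g\wedge e^{-h})$, which selects before branching. Both operators satisfy \eqref{eq:mono} with $t=h$. Both are \emph{subhomogeneous}: the image of $\lambda g$ is at least $\lambda$ times the image of $g$, for $\lambda\in[0,1]$.

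\begin{lemma}\label{lem:flow}
Let $g\le1$ be a tail function. The limit $\Phi g$ exists uniformly in $x$, and for $n=2^j$ and $h=1/n$,
\begin{equation}\label{eq:schemes}
e^{-h}\Phi g\le\Lambda_h^ng\le\Phi g\le U_h^ng .
\end{equation}
The map $\Phi$ is subhomogeneous and satisfies \eqref{eq:mono} with $t=1$. Moreover $\Phi g\le S_1g$, with equality if $g\le1/e$.
\end{lemma}

\begin{proof}
We have $U_h^2g\le U_{2h}g$ and $\Lambda_hg\le U_hg$. Since $S_h(g\wedge e^{-2h})\le e^{-h}$, we also have $\Lambda_h^2g\ge\Lambda_{2h}g$. Thus $U_h^ng$ decreases with $j$, $\Lambda_h^ng$ increases with $j$, and the former dominates the latter.

Next, $g\wedge e^{-h}\ge e^{-h}g$, and an induction gives $(\Lambda_h^ig)\wedge e^{-h}\ge e^{-h}U_h^ig$ for all $i$. So $\Lambda_h^ng\ge e^{-h}U_h^ng$, which proves the uniform convergence and \eqref{eq:schemes}. The properties of $U_h$ pass to the limit. The last assertion is \eqref{eq:schemes} with $n=1$.
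\end{proof}

The operator $\K_\ee$ preserves tail functions and their order, and $\K_{\lambda\ee}(\lambda g)=\lambda\K_\ee g$. In particular $g^\ee_k$ increases with $g_0$ and decreases with $\ee$.

\begin{rem}
By \eqref{eq:mono}, $\|g_k^\ee-\Phi^kg_0\|_\infty\le2\ee e^k$. So the cut-off has no visible effect at fixed times, and Theorem~\ref{th:cutoff} identifies $\Phi^kg_0$ with the tail of the limit found in \cite{BF}, when their boundary exists.
\end{rem}

\subsection{Application to L\'evy motions}

We now assume (iii), so that $S_1g(x)=e\,\E g(x-X_1)$. Let $g_0=\1_{(-\infty,0)}$ and $\ee\le1/3$. Since $g_k^\ee\le\1_{(-\infty,r_k^\ee)}$, the sequence $r^\ee_k$ is subadditive, and $w(\ee)=\inf_kr^\ee_k/k$. Chernoff's bound gives $g^\ee_k(x)\le e^{-\theta_*(x-v_\infty k)}$, hence $w(\ee)\le v_\infty$.

Fix $d_0>0$ with $\P(X_1\ge-d_0)\ge3/4$. By Lemma~\ref{lem:flow}, and because $3e/4>2$,
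\begin{equation}\label{eq:double}
\ee\le\alpha\le\tfrac13,\quad g\ge\alpha\1_{(-\infty,r)}\quad\Longrightarrow\quad\K_\ee\Phi g\ge2\alpha\1_{(-\infty,r-d_0)} .
\end{equation}
In particular $w(\ee)\ge-d_0$.

\begin{lemma}\label{lem:finite}
Let $T\ge1$ and $j=\lceil\log_2(1/\ee)\rceil+2$. Let $\tilde g$ be the flow with cut-off $\ee/4$ started from $\frac14\1_{(-\infty,0)}$. Then $\tilde g_{T+j}\ge\frac23$ on $(-\infty,r^\ee_T-d_0j)$. Moreover, for a constant $C$ depending only on $X$,
$$Tw(\ee)\le r_T^\ee\le Tw(\ee/4)+Cj .$$
\end{lemma}

\begin{proof}
Subhomogeneity gives $\tilde g_k\ge g^\ee_k/4$ for all $k$. So $\tilde g_T>\ee/4$ on $(-\infty,r^\ee_T)$, and $j$ applications of \eqref{eq:double} prove the first claim. As $2/3\ge1/4$, we may repeat this every $T+j$ steps, which gives $(T+j)w(\ee/4)\ge r_T^\ee-d_0j$.
\end{proof}

The next result provides our two tools for estimating $w(\ee)$.

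\begin{prop}\label{prop:criteria}
Let $v\in\R$ and $L>1$.
\begin{enumerate}[label=(\alph*)]
\item Let $V\ge0$ be continuous and supported in $[0,L]$, and set $V^*(x)=\max_{y\ge x}V(y)$. Suppose that $e\,\E V^*(x+v-X_1)\ge V(x)$ for all $x$, and that
$$4\ee\max V<\P(X_1\ge v+1)\,V(L-1).$$
Then $w(\ee)\ge v$.
\item Let $D\in[1,+\infty]$, with $X^\infty=X$, and let $\theta>0$ satisfy $\psi_D(\theta)<+\infty$. Let $\hP$ be the Esscher transform of $X^D$ with parameter $\theta$, and set
$$Y_k=X^D_k-vk,\qquad\lambda=1+\psi_D(\theta)-\theta v,\qquad H=\sum_{i\ge0}e^{\lambda i}\,\hP\big(Y_0,\dots,Y_i\in[0,L]\big).$$
If $H\big(e^{\lambda-\theta L}+e\,\Pi((D,+\infty))\big)\le\ee$, then $w(\ee)\le v$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Normalize so that $\max V=1/4$. Then $V^*$ is a tail function and $\Phi V^*=S_1V^*$. The function $x\mapsto S_1V^*(x+v)$ is non-increasing and dominates $V$, so it dominates $V^*$. For $x\le L$ it is at least $\P(X_1\ge v+1)V(L-1)>\ee$. Hence $\K_\ee\Phi V^*\ge V^*(\cdot-v)$. Since $g_0\ge V^*(\cdot+L)$, we get $r^\ee_k\ge vk-1$ for all $k$.

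(b) Put $u_k(x)=g^\ee_k(x+vk)$, $\tilde u_k(x)=\Phi g^\ee_{k-1}(x+vk)$ and $b=e\,\Pi((D,+\infty))$. Then $u_k\le\tilde u_k\le1$ and
$$\tilde u_k(x)\le b+e\,\E u_{k-1}(x-Y_1).$$
We show by induction that $u_k=0$ on $[L,+\infty)$. We know that $u_0=0$ on $[0,+\infty)$. Suppose the claim holds before time $k$. Iterate the last inequality from $x=L$ until $L-Y_i$ leaves $[0,L)$ or time $0$ is reached. Only exits below $0$ contribute a terminal value, so
$$\tilde u_k(L)\le\sum_{i\ge1}e^i\,\P\big(Y_0,\dots,Y_{i-1}\in[0,L],\,Y_i>L\big)+b\sum_{i\ge0}e^i\,\P\big(Y_0,\dots,Y_i\in[0,L]\big).$$
For an event $E$ determined by time $i$, we have $e^i\P(E)=e^{\lambda i}\hE(e^{-\theta Y_i}\1_E)$. The right-hand side is therefore at most $H(e^{\lambda-\theta L}+b)\le\ee$, and the cut-off gives $u_k(L)=0$.
\end{proof}

\section{Cut-off principle for the $N$-BMP}\label{sec:particles}

Write $\Y\preccurlyeq\X$ if the configuration $\Y$ has at most as many particles as $\X$ above every level. The following comparison is the lower coupling of \cite[Proposition 4]{BF}, with other removal rules; see also \cite{BG}.

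\begin{lemma}\label{lem:coupling}
Let $\X$ be an $N$-BMP. Let $\Y$ have the same motion and branching, start with at most $N$ particles, and obey one of the following rules: it is an $N$-BMP; or each newborn is removed at once; or all particles are removed when their number exceeds $N$. If $\Y_0\preccurlyeq\X_0$, there is a coupling with $\Y_t\preccurlyeq\X_t$ for all $t$.
\end{lemma}

\begin{proof}
Under (i) and (ii), there is a Feller process on $\R^2$ whose coordinates are copies of $X$ and remain ordered if they start ordered (Theorem 1 of \cite{BF2}, as stated in \cite{BF}). For a L\'evy process, use the same increments for both coordinates.

Match each particle of $\Y$ with a distinct particle of $\X$ lying at least as high. Matched particles move by this coupling and branch together, and their children are matched. After a birth, first perform the removals in $\Y$. Suppose that $\X$ then has $N+1$ particles and that the lowest one is matched. Since $\Y$ has at most $N$ particles, one of the other particles of $\X$ is unmatched, and it can take over.
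\end{proof}

We deduce a lower bound over one unit of time, whose error is mostly relative.

\begin{prop}\label{prop:step}
There is a universal $C_1$ such that the following holds for $\beta\in(0,1/24]$, $\ell\ge1$ and $N\ge C_1\ell\beta^{-6}$. From any initial configuration, with probability at least $1-4N\beta^{-1}e^{-\ell}$,
$$G^N(\cdot,1)\ge(1-4\beta)\,\Phi G^N(\cdot,0)-\frac{C_1\ell}{\beta^5N}.$$
\end{prop}

\begin{proof}
Let $n$ be the power of $2$ in $[1/\beta,2/\beta)$. Set $h=1/n$, $\zeta=\beta/n$ and $G_i=G^N(\cdot,ih)$.

\step{Step 1. A step of length $h$.}
Condition on the configuration at time $ih$ and keep its $\lfloor(1-\zeta)e^{-h}N\rfloor$ highest particles, or all of them if there are fewer. Their normalized tail function is at least $(1-2\zeta)(G_i\wedge e^{-h})$. Let them move and branch without selection for a time $h$.

The resulting population size is a sum of at most $N$ independent geometric variables of mean $e^h\le e$, and its mean is at most $(1-\zeta)N$. By Chernoff's bound, it exceeds $N$ with probability at most $e^{-c\zeta^2N}$, where $c$ is universal. This is at most $e^{-\ell}$ if $C_1$ is large. Outside this event, Lemma~\ref{lem:coupling} places this population below the $N$-BMP.

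Let $\xi$ be the point measure formed by the descendants of a particle at $y$. Its total mass $\mathcal N$ is geometric, and the branching times are independent of the motions. So for any half-line $I$,
$$\E\,\xi(I)^2\le\E(\mathcal N^2)\,p_h(y,I)=(2e^h-1)\,\E\,\xi(I)\le5\,\E\,\xi(I).$$
Lemma~\ref{lem:conc} applies. With conditional probability at least $1-(N+1)e^{-\ell}$, we obtain
$$G_{i+1}\ge(1-3\zeta)\Lambda_hG_i-b,\qquad\text{where }b=\frac{11\ell}{\zeta^2N}.$$

\step{Step 2. Iteration.}
Suppose that this holds for all $i<n$. Subhomogeneity and \eqref{eq:mono} give
$$G_n\ge(1-3\zeta)^n\Lambda_h^nG_0-e\,nb .$$
By \eqref{eq:schemes}, the first term is at least $(1-3\beta)e^{-h}\Phi G_0\ge(1-4\beta)\Phi G_0$. Finally, $e\,nb\le264\,\ell/(\beta^5N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cutoff}]
\textit{Step 1. Lower bound.}
We may assume $\ee<1$, since otherwise $g^\ee_k=0$. Then $T/\eta\le N$. Take $\beta=\eta/(24T)$, and let $\ell$ be a large universal multiple of $\log N$. If $C_0$ is large, Proposition~\ref{prop:step} applies and its additive error is at most $\beta\ee$.

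By the Markov property, with probability at least $1-N^{-10}$ its conclusion holds on each of the $T$ unit intervals, and moreover $G^N(\cdot,0)\ge(1-\beta)g_0-\beta\ee$. The last bound is Lemma~\ref{lem:conc} applied to the initial particles.

Set $\lambda_k=(1-6\beta)^{k+1}$, so that $\lambda_k\ge1-\eta/2\ge1/2$ for $k\le T$. We claim that, on this event, $G^N(\cdot,k)\ge\lambda_kg^\ee_k$. This is true for $k=0$. If it is true for $k$, then subhomogeneity gives
$$G^N(\cdot,k+1)\ge(1-4\beta)\lambda_k\Phi g^\ee_k-\beta\ee .$$
Where $\Phi g^\ee_k>\ee$, we have $\beta\ee\le2\beta\lambda_k\Phi g_k^\ee$. Elsewhere $g^\ee_{k+1}=0$. The claim follows. In particular $G^N(x,k)>0$ for $x<r^\ee_k$, and (a) is proved.

\step{Step 2. Upper bound.}
The particles present at time $s+h$ are among those produced, without selection, by the particles present at time $s$. Also $G^N\le1$. So for any event $E$ determined by time $s$,
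$$\E\big(G^N(\cdot,s+h)\1_E\big)\le U_h\,\E\big(G^N(\cdot,s)\1_E\big).$$
Iterating and letting $h\to0$, we get the same inequality over one unit of time, with $\Phi$ in place of $U_h$.

Let $\mathcal A_k=\{M^N_i\le r^\ee_i\text{ for all }i\le k\}$, and suppose that $\E(G^N(\cdot,k)\1_{\mathcal A_k})\le g^\ee_k$. Then
$$\E\big(G^N(\cdot,k+1)\1_{\mathcal A_k}\big)\le\Phi g^\ee_k .$$
By right-continuity, $\Phi g^\ee_k(r^\ee_{k+1})\le\ee$, where the value at $-\infty$ means the total mass. Markov's inequality gives $\P(\mathcal A_k\setminus\mathcal A_{k+1})\le N\ee$. On $\mathcal A_{k+1}$, the function $G^N(\cdot,k+1)$ vanishes from $r^\ee_{k+1}$ on, and below this point $\Phi g_k^\ee=g^\ee_{k+1}$. So the hypothesis holds for $k+1$. The same argument starts the induction at time $0$, and (b) follows.
\end{proof}

\section{Speed of the $N$-BMP}\label{sec:speed}

From now on (iii) holds, and constants may depend on $X$. By Lemma~\ref{lem:coupling}, $k\mapsto\E M^N_k$ is subadditive, so $v_N=\inf_k\E M^N_k/k$.

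\begin{proof}[Proof of Theorem~\ref{th:speed}]
Let $T=\lceil(\log N)^{A+2}\rceil$. For the values of $\ee$ used below, the integer $j$ of Lemma~\ref{lem:finite} is $O(\log N)$, so that $j/T=o((\log N)^{-A})$ and $r_T^\ee=O(T)$.

\step{Step 1. Upper bound.}
Take $\ee=4N^{-1}(\log N)^{-B}$. A first moment bound gives
$$\P(M_T^N>x)\le Ne^{-\theta_*(x-v_\infty T)},$$
so the positive part of $M^N_T$ has $L^2$ norm $O(T)$. By Theorem~\ref{th:cutoff}(b), the Cauchy--Schwarz inequality and Lemma~\ref{lem:finite},
$$v_N\le\frac{\E M^N_T}T\le\frac{r^\ee_T}T+C\sqrt{TN\ee}\le w(\ee/4)+o\big((\log N)^{-A}\big).$$

\step{Step 2. Lower bound.}
Take $\ee=N^{-1}(\log N)^B$. Start the $N$-BMP from $n_0=\lceil N/4\rceil$ particles at $0$, and let $Q_t$ be the position of its $n_0$-th highest particle. By Lemma~\ref{lem:coupling}, $t\mapsto\E Q_t$ is superadditive. Hence $v_N\ge\E Q_{T+j}/(T+j)$.

Apply Theorem~\ref{th:cutoff}(a) with cut-off $\ee/4$, horizon $T+j$ and $\eta=1/2$. By Lemma~\ref{lem:finite}, with probability at least $1-N^{-10}$, at least $N/3$ particles lie at or above $Tw(\ee)-d_0j$ at time $T+j$. On this event $Q_{T+j}\ge Tw(\ee)-d_0j$.

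By Lemma~\ref{lem:coupling} again, $Q_{T+j}$ dominates the minimum of $n_0$ independent copies of $X_{T+j}$. Its negative part thus has $L^2$ norm $O(T\sqrt N)$, and the exceptional event contributes $o(1)$ to $\E Q_{T+j}$. We conclude that $v_N\ge w(\ee)-O(j/T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
We use Lemma~\ref{lem:trunc} throughout: $\theta_L\to\theta_*$, $v(L)\to v_\infty$, and $c\le\sigma^2_L\le CL$. By Theorem~\ref{th:speed} with $A=3$, it is enough to prove the upper bound for $w(N^{-1-\delta/2})$ and the lower bound for $w(N^{-1+\delta/4})$.

\step{Step 1. Upper bound.}
Let $L=L_+$, $n=\lceil18L^2/\sigma_L^2\rceil$ and $v=v(L)-1/(32\theta_Ln)$. We apply Proposition~\ref{prop:criteria}(b) with $D=L$ and $\theta=\theta_L$, so that $\lambda=1/(32n)$.

Since $\psi_L'(\theta_L)=v(L)$, the variable $Z=X^L_n-v(L)n$ is centred under $\hP$. Its variance is $n\sigma_L^2\ge18L^2$. Its fourth cumulant is at most $n(L^2\sigma_L^2+C)\le(n\sigma_L^2)^2$, because the positive jumps are at most $L$ and the negative ones have exponential tails under $\hP$. So $\hE Z^4\le4(n\sigma_L^2)^2$, and the Paley--Zygmund inequality gives $\hP(|Z|\ge3L)\ge1/16$.

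As $Y_n-Z$ is bounded, the walk $Y$ leaves $[0,L]$ within $n$ steps with probability at least $1/16$, from any starting point. Since $\frac{15}{16}e^{1/32}<1$, we get $H\le Cn\le CL^2$. Also $\Pi((L,+\infty))\le Ce^{-\theta_*L}$. The condition of Proposition~\ref{prop:criteria}(b) therefore holds with $\ee=N^{-1-\delta/2}$, and
$$w(N^{-1-\delta/2})\le v\le v(L)-c\,\sigma_L^2/L^2 .$$

\step{Step 2. A centred tilt.}
Now let $L=L_-$ and $v=v(L)-C_2\sigma_L^2/L^2$, where the constant $C_2$ is chosen below. Note that $v\to v_\infty$. Let $E$ be the event that $X$ has no jump below $-L$ up to time $1$, and set
$$\chi(\theta)=\log\E\big(e^{\theta X^L_1}\1_E\big)=\psi_L(\theta)-\int_{(-\infty,-L)}e^{\theta y}\,\Pi(dy).$$
We have $\chi'(\theta_L)\ge v(L)>v$, and $\chi'(\theta_*/2)\to\psi'(\theta_*/2)<v_\infty$. So $\chi'(\theta)=v$ for some $\theta\in[\theta_*/2,\theta_L]$.

Let $\hP$ have density $\1_Ee^{\theta X_1^L-\chi(\theta)}$. Under $\hP$, the process $Y_t=X^L_t-vt$, $t\le1$, is a centred L\'evy process with jumps in $[-L,L]$. Its variance at time $1$ is $\chi''(\theta)\le\sigma_L^2+C\le C'\sigma_L^2$. Moreover $1+\psi_L(\theta)\ge\theta v(L)$ by definition of $v(L)$, so
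\begin{equation}\label{eq:growth}
1+\chi(\theta)-\theta v\ge\tfrac12\theta_*C_2\,\sigma_L^2/L^2-Ce^{-\theta_*L/2}.
\end{equation}

\step{Step 3. A subsolution.}
Let $L'=(1-\delta/2)(\log N)/\theta_*$, so that $L/L'$ is a constant smaller than $1$. Let $f(x)=\varrho(x/L')$, with $\varrho$ as in Lemma~\ref{lem:tangent}. By that lemma, the generator $\mathcal L$ of $-Y$ satisfies $\mathcal Lf\ge-C_3\sigma_L^2L^{-2}f$ on $\R$, where $C_3$ does not depend on $C_2$. Dynkin's formula and Gronwall's lemma give
$$\hE f(x-Y_1)\ge e^{-C_3\sigma_L^2/L^2}f(x).$$
Set $V(x)=e^{-\theta x}f(x)$. Since $X_1\ge X_1^L$ and $V^*$ is non-increasing,
$$e\,\E V^*(x+v-X_1)\ge e\,\E\big(V(x-Y_1)\1_E\big)=e^{1+\chi(\theta)-\theta v}\,e^{-\theta x}\,\hE f(x-Y_1).$$
By \eqref{eq:growth}, this is at least $V(x)$ once $C_2$ is large. Finally,
$$V(L'-1)/\max V\ge cL^{-3}e^{-\theta_LL'}=N^{-1+\delta/2+o(1)},$$
and $\P(X_1\ge v+1)\ge\P(X_1\ge v_\infty+1)>0$. Proposition~\ref{prop:criteria}(a) on $[0,L']$ gives $w(N^{-1+\delta/4})\ge v$.
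\end{proof}

Write $\hPi(dy)=e^{\theta_*y}\Pi(dy)$. Since $\psi'(\theta_*)<+\infty$, the measure $\hPi$ has a finite first moment at infinity.

\begin{proof}[Proof of Corollary~\ref{coro}]
Let $\alpha_L=\int_{(L,+\infty)}(e^{\theta_*y}-1)\Pi(dy)$ and $\beta_L=\int_{(L,+\infty)}y\,\hPi(dy)$. Then $\beta_L\to0$ and $\alpha_L\le\beta_L/L$. Let $\sigma_0^2$ be the Gaussian coefficient of $X$. The L\'evy--Khintchine formula gives
\begin{equation}\label{eq:gap}
v_\infty-v(L)=\max_{s>-\theta_*}\frac{\alpha_L+(m+\beta_L)s-R_L(s)}{\theta_*+s},
\end{equation}
where
$$R_L(s)=\tfrac12\sigma_0^2s^2+\int_{(-\infty,L]}(e^{sy}-1-sy)\,\hPi(dy)\ge0 .$$
The maximum is attained at $s_L=\theta_L-\theta_*$, which tends to $0$.

(b) For fixed $K>0$, we have $R_L(K/L)\le C_KL^{-2}\big(1+\int_1^Ly^2\,\hPi(dy)\big)=o(1/L)$. Taking $s=K/L$ in \eqref{eq:gap} and letting $K\to+\infty$ shows that $L(v_\infty-v(L))\to+\infty$. Since $\sigma_L^2/L^2=O(1/L)$, Theorem~\ref{th:order} gives (b).

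(a) The case $m>0$ follows from (b). If $\sigma=+\infty$, then $\sigma_L\to+\infty$ by Lemma~\ref{lem:trunc}, and we use the upper bound of Theorem~\ref{th:order}. Suppose now that $m=0$ and $\sigma<+\infty$, so that $\beta_L=o(1/L)$. Near $0$ we have $R_L''\ge c$, so \eqref{eq:gap} gives
$$v_\infty-v(L)\le C(\alpha_L+\beta_L^2)=o(L^{-2}).$$
Also $R_L'(s_L)=\psi_L'(\theta_L)-\psi_L'(\theta_*)\le\beta_L$. Hence $s_L\le o(1/L)$, and $\sigma_L$ is bounded. Theorem~\ref{th:order} concludes.

(c) Fix $\kappa\in(0,1)$. For $s=(1-\kappa)L^{\gamma-1}$, we have $sy\le(1-\kappa)y^\gamma$ on $[0,L]$, so $R_L(s)=O(s^2)$. For $s\ge(1+\kappa)L^{\gamma-1}$, the interval $[L-1,L]$ alone shows that $R_L(s)/s\to+\infty$ uniformly. Hence $v_\infty-v(L)\sim mL^{\gamma-1}/\theta_*$. Now let $\delta\to0$ in (b).
\end{proof}

\section{Speed in the large-jump phase}\label{sec:jump}

\begin{proof}[Proof of Theorem~\ref{th:jump}]
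Write $\theta=\theta_*$, and let $\hP$ be the Esscher transform of $X$ with parameter $\theta$. Its L\'evy measure $\hPi$ has a density equivalent to $c_0y^{-1-a}$ near $+\infty$. Fix $\kappa>0$ and set
$$z(L)=(a-1)\log L+2\log\log L+\log\frac{(a-1)^2m}{c_0},\qquad s=\frac{z(L)\pm\kappa}L .$$
The sign is $-$ in Step 2 and $+$ in Step 3. This choice ensures that, as $L\to+\infty$,
\begin{equation}\label{eq:balance}
I:=c_0L^{-1-a}\,e^{sL}/s=(e^{\pm\kappa}+o(1))\,ms .
\end{equation}
We consider speeds $v=v_\infty-\lambda/\theta$ with $\lambda=O(s)$, and put $Y_k=X_k-vk$. Then $e\,\E e^{\theta Y_1}=e^\lambda$ and $\hE Y_1=-m+\lambda/\theta$. Fix $b\in(1/a,1)$ and let $u=L^{-b}$, so that $s=o(u)$.

\step{Step 1. Small and large jumps.}
Let $E_D$ be the event that $X$ has no jump larger than $D$ up to time $1$. The function $\varphi_D(t)=\log\hE(e^{tY_1}\1_{E_D})$ is given by
$$\varphi_D(t)=t\,\hE Y_1+\tfrac12\sigma_0^2t^2+\int_{(-\infty,D]}(e^{ty}-1-ty)\,\hPi(dy)-\int_{(D,+\infty)}(1+ty)\,\hPi(dy).$$
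Take $D\in\{L^b,L/2\}$ and $t=s$. The last integral is $O(L^{-ab}+sL^{-b(a-1)})=o(1/L)$. In the first integral, the range $y\le1/s$ contributes $O(s^{a'})$ for any $a'\in(1,\min(a,2))$. The range $1/s<y\le L/2$ contributes $O(s^ae^{sL/2})=L^{-(a+1)/2+o(1)}$. Arguing in the same way for $t=0$ and $t=u$, we find
\begin{equation}\label{eq:small}
\varphi_D(0)=o(1/L),\qquad\varphi_D(s)=-ms+o(1/L),\qquad\varphi_{L^b}(u)=-(m+o(1))u .
\end{equation}

On $E_{L/2}^c$, the law of $Y_1$ under $\hP$ has a density $p$, with $\sup p\le CL^{-1-a}$. Moreover $p(y)\sim c_0L^{-1-a}$ uniformly for $|y-L|\le2L/\sqrt{\log L}$. Indeed, the part of $Y_1$ remaining after removal of the jumps larger than $L/2$ is tight, and two or more such jumps contribute $O(L^{-1-2a})$ to $p$.

We will use the two test functions
$$f_1(x)=(e^{sx}-1)^+\1_{\{x\le L\}},\qquad f_2(x)=\big(e^{sx}-1-e^{sL+u(x-L)}\big)^+ .$$
Both are supported in $[0,L]$ and bounded by $e^{sx}$. Both are equivalent to $e^{sx}$, uniformly on $[L-L/\sqrt{\log L},\,L-L^b\log L]$. This interval carries a fraction $1-o(1)$ of $\int_{-\infty}^Le^{sx}dx$. So for either function $f$, the quantity $J(x)=\hE\big(f(x+Y_1)\1_{E_{L/2}^c}\big)$ satisfies
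\begin{equation}\label{eq:large}
0\le J\le CI\ \text{ on }\R,\qquad J(x)\sim I\ \text{ uniformly for }0\le x\le L/\sqrt{\log L}.
\end{equation}
On the remaining range, we will use that
\begin{equation}\label{eq:far}
e^{sx}/(Ls)\to+\infty\quad\text{uniformly for }x\ge L/\sqrt{\log L}.
\end{equation}

\step{Step 2. Upper bound on $w$.}
Take the sign $-$, and set $\lambda'=ms-\kappa/L$, $\lambda=ms-2\kappa/L$ and $d=(\log L)^2$. We have $f_1(x)\le e^{sx}-1+\1_{\{x<0\}}$, and $\hP(Y_1<-d)\le Ce^{-\theta d}=o(1/L)$. Split the expectation according to $E_{L/2}$ and use \eqref{eq:small}. For $x\in[d,L]$,
\begin{align*}
\hE f_1(x+Y_1)-e^{-\lambda'}f_1(x)&\le e^{sx}\big(e^{\varphi_{L/2}(s)}-e^{-\lambda'}\big)-(1-e^{-\lambda'})+J(x)+o(1/L)\\
&\le-\frac\kappa{2L}e^{sx}-(1+o(1))\,ms+J(x).
\end{align*}
This is negative. For $x\le L/\sqrt{\log L}$, it follows from \eqref{eq:balance} and \eqref{eq:large}. For larger $x$, it follows from \eqref{eq:large} and \eqref{eq:far}.

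Thus $e^{\lambda'i}f_1(d+Y_i)$, killed when $d+Y$ leaves $[d,L]$, is a supermartingale. As $f_1$ increases on $[d,L]$,
$$\hP\big(Y_0,\dots,Y_i\in[0,L-d]\big)\le e^{-\lambda'i}.$$
In Proposition~\ref{prop:criteria}(b), applied on $[0,L-d]$ with $D=+\infty$, we therefore have $H\le2L/\kappa$. It follows that, for large $L$,
\begin{equation}\label{eq:up}
w(\ee)\le v_\infty-\frac{mz(L)-(m+2)\kappa}{\theta L}\qquad\text{if }\ee\ge L^2e^{-\theta(L-d)} .
\end{equation}

\step{Step 3. Lower bound on $w$.}
Take the sign $+$ and $\lambda=ms+\kappa/L$. The events $E_{L^b}$ and $E_{L/2}^c$ are disjoint. On the first one, bound $f_2$ from below by removing the positive part in its definition. Wherever $f_2(x)>0$, we get
\begin{align*}
e^\lambda\hE f_2(x+Y_1)-f_2(x)\ge{}&e^{sx}\big(e^{\lambda+\varphi_{L^b}(s)}-1\big)-\big(e^{\lambda+\varphi_{L^b}(0)}-1\big)\\
&-e^{sL+u(x-L)}\big(e^{\lambda+\varphi_{L^b}(u)}-1\big)+J(x).
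\end{align*}
By \eqref{eq:small}, $\lambda+\varphi_{L^b}(u)<0$, and the right-hand side is at least
$$\frac\kappa{2L}e^{sx}-(1+o(1))\,ms+J(x).$$
This is positive by \eqref{eq:balance}, \eqref{eq:large} and \eqref{eq:far}. So $e^\lambda\hE f_2(x+Y_1)\ge f_2(x)$ for all $x\in\R$.

The function $V(x)=e^{-\theta x}f_2(L-x)$ then satisfies
$$e\,\E V(x-Y_1)=e^{\lambda-\theta x}\,\hE f_2(L-x+Y_1)\ge V(x).$$
Moreover $\max V\le e^{sL}$ and $f_2(1)\ge s/2$, so $V(L-1)/\max V\ge L^{-a-1}e^{-\theta L}$. By Proposition~\ref{prop:criteria}(a), for large $L$,
\begin{equation}\label{eq:low}
w(\ee)\ge v_\infty-\frac{mz(L)+(m+1)\kappa}{\theta L}\qquad\text{if }\ee\le L^{-a-2}e^{-\theta L} .
\end{equation}

\step{Step 4. Conclusion.}
Apply Theorem~\ref{th:speed} with $A=2$. Let $L_0=(\log N)/\theta$. Use \eqref{eq:up} with $L=L_0+(\log\log N)^3$, and \eqref{eq:low} with $L=L_0-(\log\log N)^3$. In both cases the condition on $\ee$ holds for large $N$, and $z(L)/L=z(L_0)/L_0+o(1/\log N)$. Since $\kappa$ is arbitrary,
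$$v_N=v_\infty-\frac{m\,z(L_0)+o(1)}{\log N},$$
which is the stated expansion.
\end{proof}

\appendix

\section{Some auxiliary estimates}

\begin{lemma}\label{lem:conc}
Let $\xi_1,\xi_2,\dots$ be finitely many independent random point measures on $\R$, with $\E\,\xi_i(I)^2\le5\,\E\,\xi_i(I)$ for every upper half-line $I$. Let $\xi$ be their sum, and assume $\E\,\xi(\R)\le N$. For $\zeta\in(0,1)$ and $\ell\ge1$, with probability at least $1-Ne^{-\ell}$,
$$\xi((x,+\infty))\ge(1-\zeta)\,\E\,\xi((x,+\infty))-11\ell/\zeta^2\qquad\text{for all }x\in\R .$$
\end{lemma}

\begin{proof}
The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$, with Chernoff's bound, gives
$$\P\big(\xi(I)\le(1-\zeta)\E\,\xi(I)\big)\le\exp\big(-\zeta^2\,\E\,\xi(I)/10\big).$$
For each integer $j\in[10\ell/\zeta^2,N]$, let $I_j$ be the intersection of all the half-lines $(x,+\infty)$ of mean mass at least $j$, when there are any. Then $\E\,\xi(I_j)\ge j$. With probability at least $1-Ne^{-\ell}$, we have $\xi(I_j)\ge(1-\zeta)j$ for all these $j$. Given $x$, take $j=\lfloor\E\,\xi((x,+\infty))\rfloor$. If $j<10\ell/\zeta^2$ there is nothing to prove, and otherwise $I_j\subset(x,+\infty)$.
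\end{proof}

\begin{lemma}\label{lem:trunc}
Assume (iii). The minimizer $\theta_*$ exists and is unique. As $L\to+\infty$, we have $\theta_L\to\theta_*$, $v(L)\to v_\infty$ and $\liminf\sigma_L^2\ge\sigma^2$. For large $L$, we have $\sigma_L^2\le CL$, and $\psi_L''\ge c$ on a fixed neighbourhood of $\theta_*$.
\end{lemma}

\begin{proof}
The function $F(\theta)=(1+\psi(\theta))/\theta$ is lower semicontinuous. It tends to $+\infty$ at $0$, and also at $+\infty$ since $X_1$ is not bounded above. Strict convexity of $\psi$ shows that its sublevel sets are intervals and that its minimizer is unique. The same holds for $F_L=(1+\psi_L)/\theta$ when $L$ is large, and $F_L$ increases pointwise to $F$.

For small $\kappa>0$ and large $L$, we have $F_L(\theta_*\pm\kappa)>F(\theta_*)\ge F_L(\theta_*)$. Hence $\theta_L\to\theta_*$. For $L\ge L'$, we have $F_L\ge F_{L'}$ and $\psi_L''\ge\psi_{L'}''$, and $\psi_{L'}$ is smooth on $(0,+\infty)$. Letting $L$ and then $L'$ tend to infinity gives the claims on $v(L)$ and the lower bounds on second derivatives.

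Finally, $\psi_L'(\theta_L)=v(L)\le v_\infty$ implies $\int_1^Lye^{\theta_Ly}\,\Pi(dy)\le C$. So
$$\sigma_L^2\le C+\int_1^Ly^2e^{\theta_Ly}\,\Pi(dy)\le CL .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\varrho(x)=\big((x(1-x))^+\big)^3$ and $\rho\in(0,1)$. There is a constant $C$ such that, for all $x\in\R$ and $|y|\le\rho$,
$$\varrho(x+y)-\varrho(x)-y\varrho'(x)\ge-Cy^2\varrho(x)\qquad\text{and}\qquad\varrho''(x)\ge-C\varrho(x).$$
\end{lemma}

\begin{proof}
The function $\varrho$ is of class $C^2$, so the second bound follows from the first. The first is clear for $x\notin(0,1)$. For $x$ in a compact subset of $(0,1)$, it follows from Taylor's formula. By symmetry, it remains to treat small $x>0$, for which we show that the left-hand side is non-negative.

If $x+y\le1/4$, this holds because $\varrho$ is convex on $(-\infty,1/4]$. Otherwise $x+y\in[1/4,(1+\rho)/2]$. There $\varrho$ is bounded below by a positive constant, which exceeds $\varrho(x)+\varrho'(x)$ when $x$ is small.
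\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F.~Aurzada and S.~Dereich. Small deviations of general L\'evy processes. \emph{Ann. Probab.}, 37(5):2066--2092, 2009.

\bibitem{BHM} J.~Barral, Y.~Hu, and T.~Madaule. The minimum of a branching random walk outside the boundary case. \emph{Bernoulli}, 24(2):801--841, 2018.

\bibitem{BF} J.~B\'erard and B.~Fr\'enais. Hydrodynamic limit of $N$-branching Markov processes. arXiv:2311.12453, 2023.

\bibitem{BF2} J.~B\'erard and B.~Fr\'enais. Monotone coupling of Feller Markov processes on the real line. Preprint, 2023.

\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.}, 298(2):323--342, 2010.

\bibitem{BM} J.~B\'erard and P.~Maillard. The limiting process of $N$-particle branching random walk with polynomial tails. \emph{Electron. J. Probab.}, 19, no.~22, 2014.

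\bibitem{BT} J.~Berestycki and O.~Tough. Selection principle for the $N$-BBM. Preprint, 2024.

\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E}, 56(3):2597--2604, 1997.

\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller, and S.~Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E}, 73:056126, 2006.

\bibitem{CD} J.~G.~Conlon and C.~R.~Doering. On travelling waves for the stochastic Fisher--Kolmogorov--Petrovsky--Piscunov equation. \emph{J. Stat. Phys.}, 120:421--477, 2005.

\bibitem{DFPS} A.~De~Masi, P.~A.~Ferrari, E.~Presutti, and N.~Soprano-Loto. Hydrodynamics of the $N$-BBM process. In \emph{Stochastic Dynamics Out of Equilibrium}, pages 523--549. Springer, 2019.

\bibitem{DR} R.~Durrett and D.~Remenik. Brunet--Derrida particle systems, free boundary problems and Wiener--Hopf equations. \emph{Ann. Probab.}, 39(6):2043--2078, 2011.

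\bibitem{LM} A.~Legrand and P.~Maillard. Time-inhomogeneous $N$-particle branching Brownian motion and the continuous random energy model. arXiv:2402.04917, 2024.

\bibitem{Maillard} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields}, 166:1061--1173, 2016.

\bibitem{Mallein} B.~Mallein. $N$-branching random walk with $\alpha$-stable spine. \emph{Theory Probab. Appl.}, 62(2):295--318, 2018.

\bibitem{Mercer} J.~Mercer. Critical drift for Brownian bees and a reflected Brownian motion invariance principle. arXiv:2412.04527, 2024.

\bibitem{MMQ} C.~Mueller, L.~Mytnik, and J.~Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. \emph{Invent. Math.}, 184:405--453, 2011.

\end{thebibliography}

\end{document}
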